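\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hmargin=2.4cm,vmargin=2.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Antisymmetric flows in smaller groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A flow in a directed graph, with values in an abelian group, is antisymmetric if no two of its values, equal or not, add up to zero. Such a flow can exist only if the graph has no bridge and no directed $2$-edge-cut. Ne\v{s}et\v{r}il and Raspaud asked whether one finite group serves for all graphs without these obstructions. DeVos, Johnson and Seymour proved that it does, and since 2010 the smallest known group has been $\Z_2^3\times\Z_3^9$, of order $157464$. In this paper we show that $\Z_4\times\Z_7^2\times\Z_{10}$, of order $1960$, suffices. For $4$-edge-connected graphs we lower the order from $324$ to $252$, and to $144$ when the graph is Eulerian. As an application, every directed graph with no bridge and no directed $2$-edge-cut admits an antisymmetric integer flow whose values are at most $3766$ in absolute value. The smallest possible order of the group remains unknown.
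\end{abstract}

\section{Introduction}\label{sec:intro}

Nowhere-zero flows were introduced by W.T. Tutte \cite{T54} as a dual of vertex colorings. In 1999, J. Ne\v{s}et\v{r}il and A. Raspaud \cite{NR99} proposed a corresponding dual for oriented colorings. Unlike the existence of a nowhere-zero flow, the existence of their flow depends on the orientation.

Let $G$ be a directed graph and let $\Gamma$ be an abelian group. A \emph{$\Gamma$-flow} in $G$ is a mapping $f:E(G)\to\Gamma$ such that, at every vertex, the sum of the values on the out-arcs equals the sum of the values on the in-arcs. Given $B\subseteq\Gamma$, a \emph{$B$-flow} is a $\Gamma$-flow with all its values in $B$.

\begin{definition}
A subset $B$ of an abelian group $\Gamma$ is \emph{antisymmetric} if $B\cap(-B)=\emptyset$. An \emph{antisymmetric $\Gamma$-flow} is a $B$-flow for some antisymmetric subset $B$ of $\Gamma$.
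\end{definition}

Every flow vanishes on a bridge, and it takes opposite values on the two edges of a directed $2$-edge-cut. We call a directed graph \emph{admissible} if it has neither of these two obstructions. In particular, every orientation of a $3$-edge-connected graph is admissible. The analogue of Tutte's $5$-flow problem is then the following.

\begin{problem}\label{prob:main}
How small can an abelian group $\Gamma$ be if every admissible directed graph admits an antisymmetric $\Gamma$-flow?
\end{problem}

In \cite{NR99} a finite group was found for planar graphs, and the existence of one for all graphs was left open. It was established by M. DeVos, T. Johnson and P. Seymour \cite{DJS} with the group $\Z_2^8\times\Z_3^{17}$. This was improved to $\Z_3^3\times\Z_6^6$ by DeVos, Ne\v{s}et\v{r}il and Raspaud \cite{DNR04}, and then to $\Z_2^3\times\Z_3^9$, of order $157464$, by Z. Dvo\v{r}\'ak, T. Kaiser, D. Kr\'al' and J.-S. Sereni \cite{DKKS10}. To our knowledge this is still the best bound; see \cite{CLSWW26} for a recent account. For planar graphs, T.H. Marshall \cite{M06} showed that $\Z_{271}$ suffices. In the other direction, there are oriented planar graphs of oriented chromatic number at least $18$ \cite{M15}, so by duality the group in Problem~\ref{prob:main} has order at least $18$.

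Smaller groups are available under higher edge-connectivity. It is proved in \cite{DNR04} that the groups $\Z_2^2\times\Z_3^4$, $\Z_3^5$ and $\Z_2\times\Z_3^2$ suffice for $4$-, $5$- and $6$-edge-connected graphs, respectively. The group $\Z_5$ suffices for $12$-edge-connected graphs \cite{EJLT18}. Recently A. Jafari \cite{J26} reduced $12$ to $10$, as a consequence of a general theorem on modulo orientations. His theorem also gives small cyclic groups as soon as the graph is $5$-edge-connected (Corollary~\ref{cor:high}), but that argument yields no group at all for edge-connectivity $3$ or $4$. These are the two cases studied here, and our main result is the following.

\begin{theorem}\label{thm:main}
Every admissible directed graph admits an antisymmetric $(\Z_4\times\Z_7^2\times\Z_{10})$-flow.
\end{theorem}

This does not determine the minimum in Problem~\ref{prob:main}. It lowers the upper bound from $157464$ to $1960$.

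We keep the outer frame of \cite{DKKS10}: a theorem of Kaiser and \v{S}krekovski \cite{KS08} splits the edges into a part that is $4$-edge-connected and a part that is $5$-edge-connected, each after contraction of the other. From \cite{DJS,DNR04} we take the idea of marking a set of edges by a flow that vanishes exactly on it. Inserting Jafari's theorem into this frame gives a group of order $2\cdot324\cdot15=9720$. Two further steps lead to $1960$. First, a single $\Z_4$-flow distinguishes the two parts and gives a sign to each edge of the first one, and only the negative edges are marked. Second, the marking flows can be chosen so that they never vanish simultaneously on the second part. This allows a smaller modulus there.

In Section~\ref{sec:basic} we reduce the problem to cubic graphs. Sections~\ref{sec:trees} and \ref{sec:intervals} prepare the tools for the two parts. The main results are proved in Section~\ref{sec:main} and applied to integer flows in Section~\ref{sec:integer}.

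\medskip
Graphs in this paper are finite and may have loops and parallel edges. Cycles, trees and connectivity of a directed graph refer to its underlying graph, unless stated otherwise. For a proper nonempty set $X$ of vertices, the \emph{cut} $(X,X^c)$ is the set of edges with exactly one end in $X$. A graph is \emph{$k$-edge-connected} if all its cuts have at least $k$ edges; thus a graph on one vertex is $k$-edge-connected for every $k$. A graph is \emph{Eulerian} if it is connected and all its degrees are even. We identify a set of edges with the spanning subgraph it forms. For $A\subseteq E(G)$, the graph $G/A$ is obtained by contracting the edges of $A$ and keeping all other edges, including those that become loops. The cuts of $G/A$ are precisely the cuts of $G$ that are disjoint from $A$.

\section{Basic properties}\label{sec:basic}

We will often construct a flow in a contraction first.

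\begin{observation}\label{obs:extend}
Let $A\subseteq E(G)$. The restriction of a $\Gamma$-flow in $G$ to $E(G)\setminus A$ is a $\Gamma$-flow in $G/A$. Conversely, every $\Gamma$-flow in $G/A$ extends to a $\Gamma$-flow in $G$.
\end{observation}

For the converse, note that the net out-flow of each component of $(V(G),A)$ is zero. Its vertices can therefore be balanced one at a time along a spanning tree of the component, starting from the leaves.

The following reduction is standard.

\begin{lemma}\label{lem:cubic}
Let $B$ be a nonempty subset of an abelian group. If every $3$-edge-connected cubic directed graph admits a $B$-flow, then so does every admissible directed graph.
\end{lemma}

\begin{proof}
Let $G$ be admissible. We use induction on $|E(G)|$, the edgeless case being trivial. A loop may receive any value in $B$. The blocks of $G$ are admissible and can be treated separately. So we may assume that $G$ is connected and loopless, has at least two vertices, and has no cut-vertex.

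Suppose that $\{e,e'\}$ is a cut. The graph $G/e$ is admissible, so it has a $B$-flow, which we extend to a flow $f$ in $G$. As $e$ and $e'$ cross the cut in opposite directions, $f(e)=f(e')\in B$, and we are done.

We may thus assume that $G$ is $3$-edge-connected. Replace each vertex $v$ by an arbitrarily oriented cycle $C_v$ of length $d(v)$, and attach the edges formerly incident to $v$ to distinct vertices of $C_v$. We claim that the resulting cubic graph $H$ is $3$-edge-connected. A cut $(X,X^c)$ of $H$ that splits none of these cycles is a cut of $G$, and one that splits at least two of them has at least four edges. Suppose it splits only $C_v$ and contains no edge of $G$. Since $G-v$ is connected, all the other cycles lie on the same side, say in $X^c$. But then the edge of $G$ attached to a vertex of $C_v$ in $X$ belongs to the cut, a contradiction. So such a cut contains an edge of $G$ and at least two edges of $C_v$, which proves the claim.

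By Observation~\ref{obs:extend}, a $B$-flow in $H$ restricts to a $B$-flow in $G$.
\end{proof}

We need two known theorems on bridgeless graphs.

\begin{theorem}\label{thm:Seymour}{\rm\cite{S81}}
Every bridgeless directed graph admits an integer flow $f$ with $1\le|f(e)|\le5$ for every edge $e$.
\end{theorem}

Deleting all the bridges of a graph leaves a bridgeless graph. Hence Theorem~\ref{thm:Seymour} has the following consequence.

\begin{corollary}\label{cor:mark}
Let $G$ be a directed graph, let $J\subseteq E(G)$ and let $k\ge6$. There is a $\Z_k$-flow $g$ in $G$ such that $g(e)=0$ if and only if $e\in J$ or $e$ is a bridge of $G-J$.
\end{corollary}

\begin{theorem}\label{thm:KS}{\rm\cite{KS08}}
Every bridgeless cubic graph has a $2$-factor that intersects all minimal edge-cuts of size $3$ or $4$.
\end{theorem}

\begin{corollary}\label{cor:split}
The edge set of a $3$-edge-connected cubic graph $G$ can be partitioned into a $2$-factor $F$ and a perfect matching $M$ so that $G/F$ is $5$-edge-connected and $G/M$ is Eulerian and $4$-edge-connected.
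\end{corollary}

\begin{proof}
Let $F$ be given by Theorem~\ref{thm:KS} and let $M=E(G)\setminus F$. Every cut is a disjoint union of minimal cuts, so in $G$ every cut of size $3$ or $4$ is minimal. Thus each cut disjoint from $F$ has at least five edges. The graph $G/M$ is $4$-regular and $3$-edge-connected. All its cuts have even size, so it is $4$-edge-connected.
\end{proof}

\section{Spanning trees and inversing}\label{sec:trees}

Corollary~\ref{cor:mark} marks a set $J$ exactly when its deletion creates no bridge. We will use the following partition to produce such sets.

\begin{definition}
A \emph{good partition} of a graph $G$ is a partition $(T,Z_1,Z_2)$ of $E(G)$, with empty parts allowed, which satisfies the following conditions.
\begin{itemize}
\item $T$ is a spanning tree of $G$, and $G-T$ is connected.
\item Both $G-Z_1$ and $G-Z_2$ are $2$-edge-connected.
\end{itemize}
\end{definition}

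Colorings of the edges outside a spanning tree for this purpose go back to \cite{DJS,DNR04}. We include a short proof of the form that we need. It rests on two classical results. By Nash-Williams \cite{N60}, every $4$-edge-connected graph has an orientation in which at least two arcs leave each proper nonempty set of vertices. By Edmonds \cite{E73}, such an orientation contains two arc-disjoint spanning trees directed away from any chosen root.

\begin{lemma}\label{lem:good}
Every $4$-edge-connected graph has a good partition.
\end{lemma}

\begin{proof}
Take an orientation and two trees $T$ and $T'$ with root $\rho$ as above. This orientation is used only within this proof. The graph $G-T$ contains $T'$, so it is connected. For $v\ne\rho$, let $V_v$ consist of $v$ and its descendants in $T$, and let $L_v$ be the set of arcs leaving $V_v$. Then $|L_v|\ge2$ and $L_v\cap T=\emptyset$.

We color some arcs with the colors $1$ and $2$. Consider the vertices $v\ne\rho$ in order of nondecreasing depth in $T$. When $v$ is considered, give each color that does not yet appear on $L_v$ to one uncolored arc of $L_v$.

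To see that this is possible, it is enough to show that, just before this step, each color appears at most once on $L_v$. An arc colored at the step of $u$ has its tail in $V_u$. So if it belongs to $L_v$ and $u$ precedes $v$, then $u$ is a proper ancestor of $v$. Suppose that two arcs $e,e'\in L_v$ received the same color, at the steps of $u$ and $u'$ respectively. Each step uses a color at most once, so we may assume that $u$ precedes $u'$. Then $V_v\subseteq V_{u'}\subseteq V_u$. The tail of $e$ is in $V_v$ and its head is outside $V_u$, and hence $e\in L_{u'}$. Thus the color of $e$ was already present on $L_{u'}$ at the step of $u'$, a contradiction.

Color the remaining edges of $G-T$ arbitrarily, and let $Z_i$ be the set of edges of color $i$. For each $v\ne\rho$, the set $Z_i$ contains an arc of $L_v$, and the fundamental cycle of this arc passes through the edge of $T$ entering $v$. So every edge of $T\cup Z_i$ lies on a cycle of $T\cup Z_i$. Therefore $G-Z_{3-i}=T\cup Z_i$ is $2$-edge-connected.
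\end{proof}

A $\Z_4$-flow with values in $\{1,-1\}$ may be viewed as a signature on the edges. Adding $2$ on the edges of a cycle gives another such flow, in which the signs along the cycle are changed. This is the \emph{inversing} operation of Li, Naserasr, Wang and Zhu \cite{LNWZ24}, who observed that inversing can move all the negative edges into a given spanning tree. For flows, their observation reads as follows.

\begin{lemma}\label{lem:Z4}
Let $G$ be an Eulerian directed graph and let $T\subseteq E(G)$ be such that $G-T$ is connected. Then $G$ admits a $\Z_4$-flow $h$ with $h(e)\in\{1,-1\}$ for every edge $e$, and $h(e)=1$ for every $e\in T$.
\end{lemma}

\begin{proof}
Sending one unit along an Euler tour gives a $\Z_4$-flow with values in $\{1,-1\}$. For each edge $e\in T$ of value $-1$, add $2$ on a cycle formed by $e$ and a path of $G-T$. This changes the value of $e$ to $1$ and affects no other edge of $T$.
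\end{proof}

\section{Modulo orientations and flows with values in intervals}\label{sec:intervals}

Building on a method of Alon, Buci\'c and Davies, Jafari proved that a graph with $q$ edge-disjoint spanning trees has an orientation with any prescribed out-degrees modulo $q$, provided that they sum to the number of edges modulo $q$. We use the following form, which is the case of intervals of length one in his theorem on integer intervals.

\begin{theorem}\label{thm:Jafari}{\rm\cite{J26}}
Let $q\ge2$, and let $G$ be a loopless directed graph on at least two vertices that has $q$ edge-disjoint spanning trees. For every mapping $r:E(G)\to\Z_q$ there is a $\Z_q$-flow $f$ in $G$ with $f(e)\in\{r(e),r(e)+1\}$ for every edge $e$.
\end{theorem}

Longer intervals are obtained by replacing each edge with parallel edges, as is done for circular flows in \cite{LNWZ24}.

\begin{lemma}\label{lem:interval}
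Let $q\ge2$ and let $G$ be a directed graph. For each edge $e$, let $a_e\in\Z_q$ and let $\ell_e$ be a positive integer. Let $G'$ be obtained from $G$ by replacing each edge $e$ with $\ell_e$ parallel copies. If $G'$ has $q$ edge-disjoint spanning trees, and in particular if $G'$ is $2q$-edge-connected, then $G$ admits a $\Z_q$-flow $f$ with
\[
f(e)\in\{a_e,a_e+1,\ldots,a_e+\ell_e\}\quad\text{for every edge } e.
\]
\end{lemma}

\begin{proof}
Loops may receive arbitrary values, so we may assume that $G$ is loopless and has at least two vertices. Orient all copies of $e$ as $e$ is oriented. Let $r$ be equal to $a_e$ on one copy and to $0$ on the others. Apply Theorem~\ref{thm:Jafari} to $G'$, and let $f(e)$ be the sum of the values on the copies of $e$. Finally, a $2q$-edge-connected graph has $q$ edge-disjoint spanning trees by the theorem of Nash-Williams and Tutte \cite{N61,T61}.
\end{proof}

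For odd $q\ge5$, the interval $\{1,\ldots,\frac{q-1}{2}\}$ is antisymmetric in $\Z_q$. By Lemma~\ref{lem:interval}, a $k$-edge-connected directed graph has a flow with values in this interval whenever $k\cdot\frac{q-3}{2}\ge2q$. Thus Jafari's theorem has the following direct consequence.

\begin{corollary}\label{cor:high}
For $(k,q)\in\{(5,15),(6,9),(7,7),(10,5)\}$, every $k$-edge-connected directed graph admits an antisymmetric $\Z_q$-flow.
\end{corollary}

For $k\le4$ the inequality above fails for every $q$.

\section{Edge connectivity and antisymmetric flows}\label{sec:main}

We begin with $4$-edge-connected graphs, where the marking of negative edges can be seen on its own.

\begin{theorem}\label{thm:4}
Given a $4$-edge-connected directed graph $G$, the following claims hold.
\begin{enumerate}[label=(\arabic*)]
\item $G$ admits an antisymmetric $(\Z_7\times\Z_6^2)$-flow.
\item If $G$ is Eulerian, then $G$ admits an antisymmetric $(\Z_4\times\Z_6^2)$-flow.
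\end{enumerate}
\end{theorem}

\begin{proof}
Let $(T,Z_1,Z_2)$ be a good partition of $G$. In case (1), let $\Gamma=\Z_7$ and $A=\{1,2,3\}$. In case (2), let $\Gamma=\Z_4$ and $A=\{1\}$. In both cases $A$ is antisymmetric, and we claim that $G$ has a $\Gamma$-flow $h$ with
\[
h(e)\in A\ \text{ for } e\in T,\qquad h(e)\in A\cup(-A)\ \text{ for } e\notin T.
\]
In case (2) this is Lemma~\ref{lem:Z4}. In case (1), apply Lemma~\ref{lem:interval} with $a_e=1$ for every edge, $\ell_e=2$ for $e\in T$, and $\ell_e=5$ for $e\notin T$. Two copies of $T$ and five copies of a spanning tree of $G-T$ provide the seven trees required.

For $i=1,2$, let $J_i=\{e\in Z_i: h(e)\in-A\}$. The graph $G-J_i$ contains the $2$-edge-connected spanning subgraph $G-Z_i$, so it has no bridge. By Corollary~\ref{cor:mark}, there is a $\Z_6$-flow $g_i$ in $G$ that vanishes exactly on $J_i$. The flow $(h,g_1,g_2)$ then takes all its values in
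\[
\{(x,y_1,y_2): x\in A,\ y_1\ne0 \text{ and } y_2\ne0\}\ \cup\ \{(x,y_1,y_2): x\in-A,\ y_1=0\text{ or }y_2=0\}.
\]
Negation exchanges $A$ and $-A$ and does not change which of $y_1,y_2$ are zero. Hence this set is antisymmetric.
\end{proof}

We now define the set used for Theorem~\ref{thm:main}. The group $\Z_7^2$ has no element of order $2$, so we can fix a set $Q$ such that $Q$ and $-Q$ partition $\Z_7^2\setminus\{(0,0)\}$. We write the elements of $\Z_4\times\Z_7^2\times\Z_{10}$ as $(x,y,z)$ with $y=(y_1,y_2)$. Let $B=B_1\cup B_2\cup B_3\cup B_4$, where
\begin{align*}
B_1&=\{(x,y,z):\ x=1,\ \ y_1\ne0\text{ and }y_2\ne0\},\\
B_2&=\{(x,y,z):\ x=-1,\ \ y_1=0\text{ or }y_2=0\},\\
B_3&=\{(x,y,z):\ x\in\{0,2\},\ \ y\in Q,\ \ z\in\{0,1,2,3,4\}\},\\
B_4&=\{(x,y,z):\ x\in\{0,2\},\ \ y\in-Q,\ \ z\in\{1,2,3,4,5\}\}.
\end{align*}

\begin{observation}\label{obs:B}
The set $B$ is antisymmetric.
\end{observation}

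\begin{proof}
Suppose that $(x,y,z)$ and $(-x,-y,-z)$ both belong to $B$. If $x$ is odd, then one of them is in $B_1$ and the other is in $B_2$. This is impossible, since $y$ and $-y$ have the same zero coordinates. If $x$ is even, then by symmetry we may assume that $y\in Q$. Then $z\in\{0,1,2,3,4\}$ and $-z\in\{1,2,3,4,5\}$. But the first condition gives $-z\in\{0,6,7,8,9\}$ in $\Z_{10}$, a contradiction.
\end{proof}

By this observation, the next theorem implies Theorem~\ref{thm:main}. It also shows that the antisymmetric set can be chosen independently of the graph.

\begin{theorem}\label{thm:B}
Every admissible directed graph admits a $B$-flow.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cubic}, it is enough to consider a $3$-edge-connected cubic directed graph $G$. Let $F$ and $M$ be as in Corollary~\ref{cor:split}, and let $K=G/M$, so that $E(K)=F$. By Lemma~\ref{lem:good}, $K$ has a good partition $(T,Z_1,Z_2)$. Note that $T\cup M$ is a spanning tree of $G$. We construct the coordinates of the flow one after another.

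\medskip
\noindent\emph{The $\Z_4$-coordinate.} Apply Lemma~\ref{lem:Z4} to $K$ and $T$, and extend the resulting flow to a $\Z_4$-flow $h$ in $G$ by Observation~\ref{obs:extend}. Then $h(e)\in\{1,-1\}$ for $e\in F$, and $h(e)=1$ for $e\in T$. Each vertex is incident to two edges of $F$ and one edge of $M$, so
\begin{equation}\label{eq:even}
h(e)\in\{0,2\}\quad\text{for every } e\in M.
\end{equation}
Let $J=\{e\in F: h(e)=-1\}$ and let $J_i=J\cap Z_i$ for $i=1,2$. As $J\cap T=\emptyset$, the sets $J_1$ and $J_2$ partition $J$.

\medskip
\noindent\emph{The $\Z_7^2$-coordinate.} For $i=1,2$, Corollary~\ref{cor:mark} gives a $\Z_7$-flow $g_i$ in $G$ that vanishes exactly on $J_i$ and on the bridges of $G-J_i$. Let $g=(g_1,g_2)$.

No edge of $F$ is a bridge of $G-J_i$. Indeed, such an edge would also be a bridge of $(G-J_i)/M=K-J_i$, and this graph contains the $2$-edge-connected spanning subgraph $K-Z_i$. Consequently,
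\begin{equation}\label{eq:F}
\text{for every } e\in F:\qquad h(e)=-1\iff g_1(e)=0\text{ or }g_2(e)=0.
\end{equation}

An edge of $M$ may be a bridge of $G-J_1$ or of $G-J_2$, but we claim that it cannot be a bridge of both. Suppose that $e\in M$ is. Then $G$ has cuts $D_1$ and $D_2$ with $e\in D_i\subseteq J_i\cup\{e\}$. Since $G$ has no bridge, $D_1$ contains an edge of $J_1$, and this edge is not in $D_2$. The symmetric difference of $D_1$ and $D_2$ is therefore nonempty, so it is a cut of $G$. It does not contain $e$, and hence it is contained in $J$. But $J$ is disjoint from the spanning tree $T\cup M$, a contradiction. As $M\cap J=\emptyset$, we conclude that
\begin{equation}\label{eq:M}
g(e)\ne(0,0)\quad\text{for every } e\in M.
\end{equation}

\medskip
\noindent\emph{The $\Z_{10}$-coordinate.} By \eqref{eq:M}, for each $e\in M$ the value $g(e)$ lies in exactly one of $Q$ and $-Q$. Let $a_e=0$ in the first case and $a_e=1$ in the second, and let $\ell_e=4$. The graph $G/F$ has edge set $M$ and is $5$-edge-connected. Replacing each of its edges with four parallel copies gives a $20$-edge-connected graph. By Lemma~\ref{lem:interval} with $q=10$, followed by Observation~\ref{obs:extend}, there is a $\Z_{10}$-flow $\varphi$ in $G$ such that, for every $e\in M$,
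\begin{equation}\label{eq:z}
\varphi(e)\in
\begin{cases}
\{0,1,2,3,4\},&\text{if } g(e)\in Q,\\
\{1,2,3,4,5\},&\text{if } g(e)\in-Q.
\end{cases}
\end{equation}

Consider the flow $f=(h,g,\varphi)$. By \eqref{eq:F}, we have $f(e)\in B_1\cup B_2$ for every $e\in F$. By \eqref{eq:even} and \eqref{eq:z}, we have $f(e)\in B_3\cup B_4$ for every $e\in M$. Thus $f$ is a $B$-flow in $G$.
\end{proof}

The marking of $J_1$ and $J_2$ alone would need only $\Z_6^2$, as in Theorem~\ref{thm:4}. We use $\Z_7^2$ because, in a group of odd order, \eqref{eq:M} implies $g(e)\ne-g(e)$. This is what allows the modulus $10$ on $M$ in place of the modulus $15$ of Corollary~\ref{cor:high}.

\section{Application to integer flows}\label{sec:integer}

In \cite{DJS} the problem is considered for antisymmetric flows with values in $\Z$, where one seeks to bound the absolute values. To pass from finite groups to the integers we use Tutte's lemma.

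\begin{lemma}\label{lem:Tutte}{\rm\cite{T54}}
For every $\Z_k$-flow $f$ in a directed graph, there is an integer flow $f'$ with $f'(e)\equiv f(e)\pmod k$ and $|f'(e)|\le k-1$ for every edge $e$.
\end{lemma}

\begin{corollary}
Every admissible directed graph admits an antisymmetric integer flow $f$ with $|f(e)|\le3766$ for every edge $e$.
\end{corollary}

\begin{proof}
The group $\Z_4\times\Z_7^2\times\Z_{10}$ is isomorphic to $\Z_{14}\times\Z_{140}$. Take an antisymmetric flow in this group, and lift its two coordinates by Lemma~\ref{lem:Tutte} to integer flows $f_1$ and $f_2$ with $|f_1|\le13$ and $|f_2|\le139$. Let $f=f_1+27f_2$. Then $|f|\le13+27\cdot139=3766$.

Suppose that $f(e)+f(e')=0$ for two edges $e$ and $e'$, possibly equal. Then $f_1(e)+f_1(e')$ is divisible by $27$ and has absolute value at most $26$, so it is zero. It follows that $f_2(e)+f_2(e')=0$ as well. This contradicts the antisymmetry of the original flow.
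\end{proof}

\section{Conclusion and Questions}

The answer to Problem~\ref{prob:main} now lies between $18$ and $1960$, and we do not expect the upper bound to be tight. A natural next goal is to match the bound of \cite{M06} for planar graphs.

\begin{problem}
Is there an abelian group $\Gamma$ of order at most $271$ such that every admissible directed graph admits an antisymmetric $\Gamma$-flow?
\end{problem}

The largest factor in our group comes from the need for two marking flows. A positive answer to the following question would make one of them unnecessary in Theorem~\ref{thm:4}.

\begin{problem}
Does every $4$-edge-connected graph $G$ have a $2$-edge-connected spanning subgraph $P$ that contains no $4$-edge-cut of $G$?
\end{problem}

Given such a subgraph $P$, apply Lemma~\ref{lem:interval} with $q=15$ and $a_e=1$, taking $\ell_e=6$ on $P$ and $\ell_e=13$ elsewhere. Every cut of $G'$ has at least $30$ edges. We obtain a nowhere-zero $\Z_{15}$-flow whose values on $P$ lie in $\{1,\ldots,7\}$, and the edges with other values can be marked by a single $\Z_6$-flow. The order for $4$-edge-connected graphs would then drop from $252$ to $90$.

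Table~\ref{table} compares the results of this paper with the earlier bounds.

\begin{table}[ht]
\centering
\caption{Edge connectivity and the order of a group admitting antisymmetric flows}
\label{table}
\medskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
Edge-connectivity & Earlier bound & This paper\\ \hline
$3$ & $157464$ \cite{DKKS10} & $1960$ (Thm.~\ref{thm:main})\\ \hline
$4$ & $324$ \cite{DNR04} & $252$ (Thm.~\ref{thm:4})\\ \hline
$4$, Eulerian & $324$ \cite{DNR04} & $144$ (Thm.~\ref{thm:4})\\ \hline
$5,\ 6,\ 7,\ 10$ & $15,\ 9,\ 7,\ 5$ (from \cite{J26}, see Cor.~\ref{cor:high}) & not improved\\ \hline
\end{tabular}
\end{table}

\begin{thebibliography}{99}

\bibitem{CLSWW26} D.W. Cranston, J. Li, B. Su, Z. Wang, and C. Wei. Orientations of $10$-edge-connected planar multigraphs and applications. arXiv:2603.24292, 2026.

\bibitem{DJS} M. DeVos, T. Johnson, and P. Seymour. Cut coloring and circuit covering. Manuscript.

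\bibitem{DNR04} M. DeVos, J. Ne\v{s}et\v{r}il, and A. Raspaud. Antisymmetric flows and edge-connectivity. \emph{Discrete Math.}, 276:161--167, 2004.

\bibitem{DKKS10} Z. Dvo\v{r}\'ak, T. Kaiser, D. Kr\'al', and J.-S. Sereni. A note on antisymmetric flows in graphs. \emph{European J. Combin.}, 31:320--324, 2010.

\bibitem{E73} J. Edmonds. Edge-disjoint branchings. In \emph{Combinatorial Algorithms}, pages 91--96. Algorithmics Press, New York, 1973.

\bibitem{EJLT18} L. Esperet, R. de Joannis de Verclos, T.-N. Le, and S. Thomass\'e. Additive bases and flows in graphs. \emph{SIAM J. Discrete Math.}, 32:534--542, 2018.

\bibitem{J26} A. Jafari. The modular Nash--Williams theorem. arXiv:2610.07034, 2026.

\bibitem{KS08} T. Kaiser and R. \v{S}krekovski. Cycles intersecting edge-cuts of prescribed sizes. \emph{SIAM J. Discrete Math.}, 22:861--874, 2008.

\bibitem{LNWZ24} J. Li, R. Naserasr, Z. Wang, and X. Zhu. Circular flows in mono-directed signed graphs. \emph{J. Graph Theory}, 106:686--710, 2024.

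\bibitem{M06} T.H. Marshall. Antisymmetric flows on planar graphs. \emph{J. Graph Theory}, 52:200--210, 2006.

\bibitem{M15} T.H. Marshall. On oriented graphs with certain extension properties. \emph{Ars Combin.}, 120:223--236, 2015.

\bibitem{N60} C.St.J.A. Nash-Williams. On orientations, connectivity and odd-vertex-pairings in finite graphs. \emph{Canad. J. Math.}, 12:555--567, 1960.

\bibitem{N61} C.St.J.A. Nash-Williams. Edge-disjoint spanning trees of finite graphs. \emph{J. London Math. Soc.}, 36:445--450, 1961.

\bibitem{NR99} J. Ne\v{s}et\v{r}il and A. Raspaud. Antisymmetric flows and strong colourings of oriented graphs. \emph{Ann. Inst. Fourier (Grenoble)}, 49:1037--1056, 1999.

\bibitem{S81} P.D. Seymour. Nowhere-zero $6$-flows. \emph{J. Combin. Theory Ser. B}, 30:130--135, 1981.

\bibitem{T54} W.T. Tutte. A contribution to the theory of chromatic polynomials. \emph{Canad. J. Math.}, 6:80--91, 1954.

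\bibitem{T61} W.T. Tutte. On the problem of decomposing a graph into $n$ connected factors. \emph{J. London Math. Soc.}, 36:221--230, 1961.

\end{thebibliography}

\end{document}
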